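# Sharp global well-posedness for the periodic dispersion-generalized Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1<\alpha<2$ we prove that $\partial_tu-|D|^\alpha\partial_xu=\partial_x(u^2)$ is globally well-posed in $H^s(\mathbb T)$ for all $s\ge(1-\alpha)/2$, and in particular in $L^2(\mathbb T)$. On mean-zero data the flow is real-analytic. Below this threshold it is not uniformly continuous. The proof adapts Molinet's gauge method for the periodic Benjamin–Ono equation.

## 1. Introduction

We consider real solutions of

$$\partial_tu-|D|^\alpha\partial_xu=\partial_x(u^2),\qquad u(0)=u_0,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1}$$

Write $H^s_0$ for the mean-zero subspace of $H^s(\mathbb T)$, with norm $(\sum_{n\ne0}|n|^{2s}|v_n|^2)^{1/2}$.

### Known results

For $\alpha=1$ (Benjamin–Ono), Molinet [M] proved global well-posedness for $s\ge0$. For $\alpha=2$ (KdV), it holds for $s\ge-1/2$ by Kenig–Ponce–Vega [KPV] and Colliander–Keel–Staffilani–Takaoka–Tao [CKSTT]. Both thresholds are optimal for a smooth flow on $H^s_0$. These two equations are completely integrable, which gives a merely continuous flow at lower regularity [GKT, KT].

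For $1<\alpha<2$, Herr [H] showed that direct Picard iteration of the Duhamel formula fails. Molinet and Vento [MV] proved local well-posedness for $s\ge1-\alpha/2$, which with the conserved energy gives global solutions for $s\ge\alpha/2$. Schippa [Sc] and Shin [Sh] went lower. To my knowledge, the best results on $\mathbb T$ are the following.

| | Local | Global |
|---|---|---|
| $1<\alpha\le3/2$ | $s>3/2-\alpha$ [Sc] | $s\ge\alpha/2$ [MV] |
| $3/2<\alpha<2$ | $s>(1-\alpha)/2$ [Sh] | $s\ge0$ [Sc] |

On the line, Herr, Ionescu, Kenig and Koch [HIKK] proved global well-posedness in $L^2$ for all $1<\alpha<2$. Ai and Liu [AL] proved local well-posedness there for $s>\frac34(1-\alpha)$.

### The new result

A *regular solution* is a real solution in $C_tH^4$. Regular solutions are unique, by the $L^2$ energy estimate for differences.

**Theorem.** *Let $1<\alpha<2$.*

**(a)** *Regular solutions are global. For every $s\ge(1-\alpha)/2$ and $T_*>0$, the solution map on smooth data extends uniquely to a continuous map $H^s(\mathbb T)\to C([-T_*,T_*];H^s(\mathbb T))$. The extension takes values in solutions of (1). On $H_0^s$ it is real-analytic, and Lipschitz on bounded sets.*

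**(b)** *Let $-\alpha<s<(1-\alpha)/2$ and $t\neq0$. The map $u_0\mapsto u(t)$, defined on smooth data, is not uniformly continuous in the $H^s$ norm on any ball of $H_0^s$ centered at $0$.*

For $s<0$, the term $\partial_x(u^2)$ means the limit of $\partial_x(\Pi_{\le M}u)^2$ in space-time distributions, where $\Pi_{\le M}$ is Fourier truncation. As in [Sc, Sh], uniqueness is among limits of smooth solutions.

Three parts of (a) are new:

1. For $1<\alpha\le3/2$, the whole range $(1-\alpha)/2\le s\le3/2-\alpha$, even locally. This includes $L^2(\mathbb T)$.
2. For every $\alpha$, the endpoint $s=(1-\alpha)/2$.
3. Global existence below $H^{\alpha/2}$ when $\alpha\le3/2$, and below $L^2$ when $\alpha>3/2$.

Failure of analyticity below the threshold was noted in [Sh]. Part (b) rules out uniform continuity as well.

### Method

In [M], Tao's gauge transform [T] removes the low–high interaction. The gauged unknown lies in a Bourgain space, while $u$ is kept in a weaker space that tolerates the gauge. The exponential is expanded in powers of $\partial_x^{-1}u$, which lies in the space-time Wiener algebra.

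We follow this scheme with a phase of size $|n|^{1-\alpha}\partial_x^{-1}u$ at frequency $n$. Frequency-dependent gauges were used on the line in [HIKK, AL]. Iterated normal forms and modified Bourgain spaces were used for (1) in [Sh].

Here all phase factors are evaluated at the *output* frequency, and the exponential series is truncated. Every remainder can then be estimated by the absolute value of its symbol, with no logarithmic loss. The resulting lifespan is long enough for the $I$-method of [CKSTT], with one correction term, to give global solutions at the endpoint.

## 2. Preliminaries

The mean $\bar u$ is conserved. The substitution $u(t,x)=\bar u+v(t,x+2\bar ut)$ preserves (1) and is continuous in $C_tH^s$. We therefore assume mean zero, so all input and output frequencies are nonzero. Functions may be complex-valued through Section 4.

Put $\omega(\xi)=\xi|\xi|^\alpha$ and

$$r=\frac{\alpha-1}2\in(0,\tfrac12),\qquad \kappa=1-r-2r^2>0,\qquad \nu=\frac{\alpha}{4(\alpha+1)}.$$

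We will use the identities

$$\alpha(1-r)=\kappa+2r,\qquad \kappa+\alpha r=1,\qquad(\alpha+1)(\tfrac12-r)=\kappa.$$

Fix an even smooth $\varphi$, supported in $[-2,2]$, with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$.

### Parameters

Let $\beta_*=2\alpha/(\alpha+2)<1$. Then $\alpha\beta_*/2-2r=1-\beta_*$. Since $\kappa<1-r$, we can fix $\beta$ such that

$$0<\beta<\beta_*,\qquad \frac{\alpha\beta}2-2r\ge\frac{\kappa}{1-r}(1-\beta).$$

Given a frequency threshold $\Lambda\ge1$, set

$$\rho=\Lambda^{2r},\qquad T=\Lambda^{-(\alpha+1)\beta},\qquad\theta=T^\nu=\Lambda^{-\alpha\beta/4},\qquad B=\Lambda^{\kappa(1-\beta)/(1-r)}.$$

Then

$$B\ge1,\qquad B\rho\theta^2\le1. \tag{2}$$

We will solve (1) on $[-T,T]$ for data whose $H^{-r}$ norm is small compared with $\rho$. Implicit constants never depend on $\Lambda$.

### Resonances and the $L^4$ estimate

The next two lemmas are known (see [Sh, §2] and [Sc, §3]; the second goes back to Bourgain [B]). We include short proofs.

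**Lemma 1.** *Let $x_1+\dots+x_4=0$, $x_{ij}=x_i+x_j$ and $H=\max|x_j|>0$. Then $\Omega_4=\sum\omega(x_j)$ satisfies*

$$|\Omega_4|\sim H^{\alpha-2}|x_{12}x_{13}x_{14}|.$$

*In particular, if $x+y+z=0$, then*

$$|\omega(x)+\omega(y)+\omega(z)|\sim\max(|x|,|y|,|z|)^\alpha\min(|x|,|y|,|z|).$$

*Proof.* Put $p_j=x_{1,j+1}/2$ for $j=1,2,3$. Then

$$(x_1,x_2,x_3,x_4)=(p_1+p_2+p_3,\ p_1-p_2-p_3,\ -p_1+p_2-p_3,\ -p_1-p_2+p_3) \tag{3}$$

and $H=\sum|p_j|$. Since $\omega$ is odd,

$$2\Omega_4=\int_{-p_1}^{p_1}\int_{-p_2}^{p_2}\int_{-p_3}^{p_3}\omega'''(y_1+y_2+y_3)\,dy.$$

Here $\omega'''$ is a positive multiple of $|\xi|^{\alpha-2}$, so the average of the integrand is $\gtrsim H^{\alpha-2}$. Integrating first along the longest side shows that it is also $\lesssim H^{\alpha-2}$. For the last assertion take $x_4=0$. ∎

Write $u=\sum_n\int\hat u(\tau,n)e^{i(\tau t+nx)}d\tau$ and $\sigma=\tau-\omega(n)$. Let $\check f$ denote the inverse transform of $f$.

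**Lemma 2.** $\|\check f\|_{L^4(\mathbb R\times\mathbb T)}\lesssim\|\langle\sigma\rangle^{1/2-\nu}f\|_{L^2}$.

*Proof.* By symmetry assume that $f$ is supported in $n>0$. On $[0,n]$, the function $\xi\mapsto\omega(\xi)+\omega(n-\xi)$ has second derivative $\gtrsim n^{\alpha-1}$. It is therefore within $O(L)$ of a given value on at most two intervals. Their lengths $\ell$ satisfy $\ell^{\alpha+1}\le n^{\alpha-1}\ell^2\lesssim L$.

Let $f_L$ be the dyadic part of $f$ with $\langle\sigma\rangle\sim L$. For $L_1\le L_2$, Cauchy–Schwarz gives

$$\|f_{L_1}*f_{L_2}\|_2\lesssim L_1^{1/2}L_2^{1/(2\alpha+2)}\|f_{L_1}\|_2\|f_{L_2}\|_2.$$

The constant equals $(L_1/L_2)^\nu(L_1L_2)^{1/2-\nu}$, and Schur's test finishes the proof. ∎

### Function spaces

With $L=T^{-1}+|\sigma|$, define

$$U(\tau,n)=T^{-1/2}+\min\big(|\sigma|^{1/2},\ |n|^{-\kappa}|\sigma|^{1-r}\big),$$

$$W(\tau,n)=\theta^{-1}L^{1/2-\nu}+\min\big(|n|^{\kappa/\alpha}|\sigma|^{2r/\alpha},\ |n|^{-\kappa}|\sigma|^{1-r}\big).$$

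If $y=|\sigma|/|n|^{\alpha+1}$, the last minimum equals $|\sigma|^{1/2}\min(y^{-(1/2-r)/\alpha},y^{1/2-r})$. Hence

$$U+W\lesssim L^{1/2},\qquad\sup_n\int W^2L^{-2}\,d\tau\lesssim1. \tag{4}$$

When $(\tau,n)=\sum_i(\tau_i,n_i)$, we write $\sigma_i=\tau_i-\omega(n_i)$, $U_i=U(\tau_i,n_i)$ and $W=W(\tau,n)$. The number of summands is always bounded in terms of $\alpha$.

**Lemma 3.** *Suppose that $1\le K\lesssim|n|\lesssim H$, all $|n_i|\lesssim H$, $Z\ge0$, and*

$$H^\alpha K\lesssim|\sigma|+\sum_i|\sigma_i|+|n|^\alpha Z.$$

*Then*

$$H^{2r}K^{1-r}\lesssim W+\sum_iU_i+|n|^{2r}Z^{1-r}.$$

*Proof.* We have

$$H^{2r}K^{1-r}=H^{-\kappa}(H^\alpha K)^{1-r}=K^{\kappa/\alpha}(H^\alpha K)^{2r/\alpha}\lesssim(H^\alpha K)^{1/2}.$$

This is $\lesssim W$ if $|\sigma|\gtrsim H^\alpha K$, and $\lesssim U_i$ if $|\sigma_i|\gtrsim H^\alpha K$. In the remaining case it is $\lesssim|n|^{-\kappa}(|n|^\alpha Z)^{1-r}=|n|^{2r}Z^{1-r}$. ∎

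For $f\ge0$ put

$$\|f\|_F=\|Uf\|_{L^2}+\|f\|_{\ell^2_nL^1_\tau}+\theta^{-1}\|\check f\|_{L^4}.$$

This is monotone in $f$, because $\|\check f\|_{L^4}^2$ is a constant times $\|f*f\|_{L^2}$.

Fix $A\ge2^{4+r}$; constants may depend on $A$. Call $\mu:[1,\infty)\to(0,\infty)$ *admissible* if it is nondecreasing and $\mu(2\xi)\le A\mu(\xi)$. With $w(n)=\mu(|n|)|n|^{-r}$, define Banach spaces by the norms

$$\|v\|_{H_\mu}=\|w(n)v_n\|_{\ell^2},\qquad\|u\|_{S_\mu}=\|w|\hat u|\|_F,\qquad\|G\|_{\mathcal N_\mu}=\|W^{-1}w\hat G\|_{L^2}.$$

Then $S_\mu\subset C_b(\mathbb R;H_\mu)$. The choice $\mu=\xi^{s+r}$ gives $H_\mu=H_0^s$, and it is admissible if $s\ge-r$ and $A\ge2^{s+r}$. For $\mu=1$ we write $S$ and $\mathcal N$.

**Lemma 4.**

$$\Big\|\varphi(t/T)\Big(e^{it\omega(D)}v+\int_0^te^{i(t-t')\omega(D)}G(t')\,dt'\Big)\Big\|_{S_\mu}\lesssim\|v\|_{H_\mu}+\|G\|_{\mathcal N_\mu}.$$

*Proof.* For a scalar function $z(t)=\varphi(t)(z_0+\int_0^tg)$, we have the standard estimate ([GTV]; see also [M, §2])

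$$\|\langle\tau\rangle^{1/2}\hat z\|_2+\|\hat z\|_1\lesssim|z_0|+\|\langle\tau\rangle^{-1/2}\hat g\|_2+\|\langle\tau\rangle^{-1}\hat g\|_1.$$

Rescale time by $T$ and apply this to each Fourier mode of the function $u$ inside the norm. We get

$$\|L^{1/2}\hat u\|_{L^2_\tau}+\|\hat u\|_{L^1_\tau}\lesssim|v_n|+\|L^{-1/2}\hat G\|_{L^2_\tau}+\|L^{-1}\hat G\|_{L^1_\tau}\lesssim|v_n|+\|W^{-1}\hat G\|_{L^2_\tau},$$

where the last step uses (4). Now take the weighted $\ell^2$ norm in $n$, and use (4), Lemma 2 and $\langle\sigma\rangle^{1/2-\nu}\le\theta L^{1/2}$. ∎

## 3. The gauge transform

Fix an integer $J$ with $2r(J-1)\ge1$, and let $\epsilon=1/(4J)$. Define

$$P(n,k)=2n\big(1-\varphi(n/\Lambda)\big)\,\varphi\Big(\frac{2k}{\epsilon n}\Big).$$

For $n=n_1+n_2$ put $Q(n_1,n_2)=n-\frac12P(n,n_1)-\frac12P(n,n_2)$. Then

$$(\partial_xv^2)_n=i\sum_kP(n,k)v_kv_{n-k}+i\sum_{n_1+n_2=n}Q(n_1,n_2)v_{n_1}v_{n_2}.$$

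These symbols have the following properties.

- $|P|+|Q|\lesssim|n|$ and $|\partial_nP|\lesssim1$.
- $P$ is supported in $|n|\ge\Lambda$, $|k|\le\epsilon|n|$.
- $Q=0$ if $|n|\ge2\Lambda$ and $\min(|n_1|,|n_2|)\le\epsilon|n|/2$.

For $k\ne0$, let $\Omega(n,k)=\omega(n)-\omega(n-k)-\omega(k)$. Set $c=P/\Omega$ on the support of $P$, and $c=0$ elsewhere. By Lemma 1,

$$|c(n,k)|\lesssim|n|^{-2r}|k|^{-1}. \tag{5}$$

Write $C_j=\prod_{l=1}^jc(n,k_l)$ and $m_j=n-k_1-\dots-k_j$. The gauge transform is

$$\Phi=\sum_{j=0}^J\Phi_j,\qquad\Phi_j(v)_n=\frac1{j!}\sum_{k_1,\dots,k_j}C_j\,v_{k_1}\cdots v_{k_j}v_{m_j}.$$

Thus $\Phi_0$ is the identity. Put $\Psi=\Phi-\mathrm{Id}$. For $v\in H_0^4$ define

$$\mathcal R(v)=d\Phi(v)\big[i\omega(D)v+\partial_x(v^2)\big]-i\omega(D)\Phi(v). \tag{6}$$

Since $c$ is real and $c(-n,-k)=c(n,k)$, both $\Phi$ and $\mathcal R$ preserve real functions.

**Lemma 5.** *Let $e_j=\omega(n)-\omega(m_j)-\sum_{l\le j}[\omega(n)-\omega(n-k_l)]$. Then $\mathcal R$ is the sum of the following multilinear Fourier multipliers, each with output frequency $n$.*

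- **(R1)** *For $2\le j\le J$: inputs $k_1,\dots,k_j,m_j$, and symbol*
$$\tfrac i{(j-1)!}C_{j-1}\big[P(m_{j-1},k_j)-P(n,k_j)\big]-\tfrac i{j!}C_je_j.$$
- **(R2)** *Inputs $k_1,\dots,k_J,n_1,n_2$ with $n_1+n_2=m_J$, and symbol $\frac i{J!}C_JP(m_J,n_2)$.*
- **(R3)** *For $0\le j\le J$: inputs $k_1,\dots,k_j,n_1,n_2$ with $n_1+n_2=m_j$, and symbol $\frac i{j!}C_jQ(n_1,n_2)$.*
- **(R4)** *For $1\le j\le J$: inputs $k_1,\dots,k_{j-1},n_1,n_2,m_j$ with $n_1+n_2=k_j\neq0$, and symbol $\frac i{(j-1)!}k_jC_j$.*

*Proof.* The terms of (6) containing $\omega(D)$ contribute, for $\Phi_j$, the symbol

$$-\frac i{j!}C_j\Big(\sum_{l\le j}\Omega(n,k_l)+e_j\Big).$$

By symmetry in the $k_l$, the part containing $\Omega$ may be replaced by $-\frac i{(j-1)!}C_{j-1}P(n,k_j)$.

Next insert the $P$-part of $\partial_xv^2$ in the last factor of $\Phi_{j-1}$. This gives $\frac i{(j-1)!}C_{j-1}P(m_{j-1},k_j)$. For $j=1$ the two contributions cancel exactly. For $2\le j\le J$ they add up to (R1). For $j=J+1$ only the second is present, and it is (R2).

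Inserting the $Q$-part in the last factor gives (R3). Inserting $\partial_xv^2$ in one of the other $j$ factors gives (R4). ∎

## 4. The local theory

**Proposition 6.** *Let $\mu$ be admissible. Each term $\mathcal M$ of degree $q$ in $\mathcal R$ satisfies*

$$\|\mathcal M(u_1,\dots,u_q)\|_{\mathcal N_\mu}\lesssim\rho^{1-q}\sum_i\|u_i\|_{S_\mu}\prod_{i'\ne i}\|u_{i'}\|_S.$$

*Each term of $\Psi$ satisfies the same bound with $S_\mu$ in place of $\mathcal N_\mu$. It also satisfies the fixed-time version, with $H_\mu$ and $H_0^{-r}$ in place of $S_\mu$ and $S$.*

*Proof.* We use only absolute values of symbols. Since $\mu(|n|)\lesssim\sum_i\mu(|n_i|)$, with the sum over all inputs, it suffices to treat $\mu=1$.

For a symbol $m$, define the normalized symbol $\tilde m=|m|\,|n|^{-r}\prod_i|n_i|^r$, where the product is over all inputs. The inputs are then represented by functions $f_i\ge0$ with $\|f_i\|_F\le1$.

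**Step 1: notation.** Put $\gamma(k)=\rho^{-1}|k|^{r-1}$ and $\gamma(0)=0$. Since $r<1/2$, we have $\|\gamma\|_{\ell^2}\lesssim\rho^{-1}$. For $\|f\|_F\le1$ it follows that

$$\begin{gathered}\|\check f\|_{L^4_{t,x}}\le\theta,\qquad\|\check f\|_{L^\infty_tL^2_x}+\|(Uf)^\vee\|_{L^2_{t,x}}\lesssim1,\\ \|(\gamma f)^\vee\|_{L^\infty_{t,x}}\le\|\gamma f\|_{L^1}\lesssim\rho^{-1},\qquad\|(\gamma Uf)^\vee\|_{L^2_tL^\infty_x}\lesssim\rho^{-1}.\end{gathered}\tag{7}$$

In each term we divide the inputs into *principal* inputs $n_1,n_2,\dots$ and *gauge* inputs $k_1,\dots,k_d$, with $d\le J$. Each gauge input carries a factor $c(n,k_l)$. Hence $\sum|k_l|\le|n|/4$, and $|n|\ge\Lambda$ if $d\ge1$. Sums over $i$ below run over both kinds of input.

Set $\Gamma=1$ if $d=0$, and $\Gamma=\rho|n|^{-2r}\prod_l\gamma(k_l)$ if $d\ge1$. For $d\geq 1$, (5) gives

$$|C_d|\prod_l|k_l|^r\lesssim(\Lambda/|n|)^{2r(d-1)}\,\Gamma\le\Gamma. \tag{8}$$

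Also

$$\Gamma\le\prod_l\gamma(k_l),\qquad|n|^{2r}|k_l|^{1-r}\,\Gamma=\prod_{l'\ne l}\gamma(k_{l'}). \tag{9}$$

Finally, the mean value theorem gives

$$\Big|\omega(n)-\omega(m_d)-\sum_l\omega(k_l)\Big|\lesssim|n|^\alpha\sum_l|k_l|. \tag{10}$$

**Step 2: the terms of $\Psi$.** The term $\Phi_d$ has one principal input $n_1=m_d$, with $|n_1|\sim|n|$. Thus $\tilde m\lesssim\Gamma$. Convolution with an $L^1$ function is bounded for the last two norms in $F$, so these are $O(\rho^{-d})$ by (7) and (9). The fixed-time estimate follows in the same way.

The minimum in the definition of $U$ is increasing and subadditive in $|\sigma|$, and nonincreasing in $|n|$. So (10) gives

$$U(\tau,n)\lesssim\sum_iU_i+|n|^{2r}\sum_l|k_l|^{1-r}.$$

We estimate each resulting product in $L^2_{t,x}$, putting all unmentioned gauge inputs in $L^\infty_{t,x}$.

- If $U$ falls on the principal input, put that input in $L^2_{t,x}$. This gives $\rho^{-d}$.
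- If $U$ falls on a gauge input, put that input in $L^2_tL^\infty_x$ and the principal input in $L^\infty_tL^2_x$. This gives $\rho^{-d}$.
- For $|n|^{2r}|k_l|^{1-r}$, use (9) and put the inputs $n_1,k_l$ in $L^4_{t,x}$. This gives $\theta^2\rho^{1-d}\le\rho^{-d}$, by (2).

**Step 3: the symbols of $\mathcal R$.** We show that each normalized symbol is bounded by a finite sum of expressions of three types.

- **Type I.** There are three principal inputs, and $\tilde m\lesssim\Gamma$.
- **Type II.** There are two principal inputs, and $\tilde m\lesssim B(T^{-1/2}+H^{2r}K^{1-r})\Gamma$. Here $H$ and $K$ are the largest and smallest of $|n_1|,|n_2|,|n_1+n_2|$.
- **Type III.** There are three principal inputs, with $|n_1|>|n|\ge\Lambda$ and $0<|n_1+n_2|\le\epsilon|n|$, and $\tilde m\lesssim|n|^{-2r}|n_1|^{2r}\Gamma$.

*The terms (R1).* Telescoping $\omega(n)-\omega(m_j)$ and using $|\omega''(\xi)|\lesssim|\xi|^{2r}$ gives

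$$|e_j|\lesssim|n|^{2r}\sum_{l<l'}|k_lk_{l'}|.$$

Also $|P(m_{j-1},k_j)-P(n,k_j)|\lesssim\sum_{l<j}|k_l|$. By (5), the symbol is therefore

$$\lesssim|n|^{-2r}\sum_{l<l'\le j}\ \prod_{l''\ne l,l'}|c(n,k_{l''})|.$$

On its support all input frequencies are $O(|n|)$. Taking $k_l,k_{l'},m_j$ as the principal inputs gives Type I.

*The terms (R4).* Take $n_3=m_j$, so that $|n_3|\sim|n|$. Then $\tilde m\lesssim|n|^{-2r}|n_1n_2|^r\Gamma$. This is Type I if $|n_1|\le|n|$, and Type III otherwise.

*The terms (R3) with $\min(|n_1|,|n_2|)>\epsilon|m_j|/2$.* Here $K\sim|n|$ and $|n_1|\sim|n_2|\sim H$. So $\tilde m\lesssim H^{2r}K^{1-r}\Gamma$, which is Type II.

*The term (R2), and the rest of (R3).* Here $H\sim|n|$ and $K=\min(|n_1|,|n_2|)$. We have

$$\tilde m\lesssim H_0K^r\Gamma,\qquad H_0=\min(H,\Lambda).$$

For (R3) this holds because $|m_j|\le2\Lambda$. For (R2) it follows from (8) and $2r(J-1)\ge1$. With $z=r/(1-r)\in(0,1)$,

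$$H_0K^r=\Big[H_0^{\kappa/(1-r)}T^{(1-z)/2}\Big]\,(H_0^{2r}K^{1-r})^z\,(T^{-1/2})^{1-z}.$$

The bracket is at most $B$, so this is Type II.

**Step 4: estimates for the three types.** By duality we must bound

$$\int\tilde m\,f_0(\tau,n)\prod_if_i(\tau_i,n_i),\qquad f_0\ge0,\quad\|Wf_0\|_2\le1,$$

where the integral is over $(\tau,n)=\sum_i(\tau_i,n_i)$. Lemma 2 gives $\|\check f_0\|_{L^4}\lesssim\theta$. We use Plancherel's theorem, Hölder's inequality and (7). Unmentioned gauge inputs again go in $L^\infty_{t,x}$, each at cost $\rho^{-1}$.

*Type I* has degree $d+3$. Put $f_0,\dots,f_3$ in $L^4_{t,x}$. This gives $\theta^4\rho^{-d}\le\rho^{-d-2}$.

*Type II* has degree $d+2$. Lemma 1 and (10) give the hypothesis of Lemma 3 with $Z=\sum|k_l|$. Since $T^{-1/2}\le U_1$, we obtain $\tilde m\lesssim B\,\Gamma\,\Sigma$, where

$$\Sigma=W+\sum_iU_i+|n|^{2r}\sum_l|k_l|^{1-r}.$$

The terms of $\Gamma\Sigma$ are estimated as follows, using (9). The spaces refer to inverse transforms, and $g$ is the gauge input singled out.

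| Term of $\Sigma$ | In $L^4_{t,x}$ | Other factors | Bound |
|---|---|---|---|
| $W$ | $f_1,f_2$ | $Wf_0$ in $L^2_{t,x}$ | $\theta^2\rho^{-d}$ |
| $U_1$ (likewise $U_2$) | $f_0,f_2$ | $Uf_1$ in $L^2_{t,x}$ | $\theta^2\rho^{-d}$ |
| $U$ at a gauge input | $f_0,f_1$ | $\gamma Ug$ in $L^2_tL^\infty_x$, $f_2$ in $L^\infty_tL^2_x$ | $\theta^2\rho^{-d}$ |
| $\lvert n\rvert^{2r}\lvert k_l\rvert^{1-r}$ | $f_0,f_1,f_2,g$ | none | $\theta^4\rho^{1-d}$ |

By (2), the total is $\lesssim B\theta^2\rho^{-d}\le\rho^{-d-1}$.

*Type III* has degree $d+3$. Let $H=|n_1|$ and $K=|n_1+n_2|$. Apply (10) with $n_1+n_2$ included among the $k_l$. Together with Lemma 1, this gives the hypothesis of Lemma 3 with $Z=K+\sum|k_l|$. Multiply its conclusion by $|n|^{-2r}K^{r-1}\Gamma$, and note that $|n|^{-2r}K^{r-1}\le\gamma(n_1+n_2)$. The result is

$$\tilde m\lesssim\Gamma+\gamma(n_1+n_2)\,\Gamma\,\Sigma.$$

The first term is Type I. In the second, the spatial multiplier $\gamma(D)$ acts on the product of the first two inputs. Its kernel has $L^2$ norm $O(\rho^{-1})$, so Young's inequality gives

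$$\Big|\int_{\mathbb T}(\gamma(D)v_1)\,v_2\,dx\Big|\lesssim\rho^{-1}\|v_1\|_{L^{q_1}}\|v_2\|_{L^{q_2}},\qquad\frac1{q_1}+\frac1{q_2}=\frac32,\quad1\le q_1,q_2\le2.$$

We may therefore use each row of the table with the extra factor $f_3$ in $L^\infty_tL^2_x$. The one new term is $U_3$. For it, put $Uf_3$ in $L^2_{t,x}$, $f_0,f_1$ in $L^4_{t,x}$, and $f_2$ in $L^\infty_tL^2_x$. The total is $\lesssim\theta^2\rho^{-d-1}\le\rho^{-d-2}$. ∎

**Proposition 7.** *There is $\delta=\delta(\alpha,A)>0$ with the following property. For each $\Lambda\ge1$ there is a map $u_0\mapsto u\in S$, defined on the ball $\mathcal B=\{\|u_0\|_{H_0^{-r}}<\delta\rho\}$, such that:*

1. *For every admissible $\mu$, $\|u\|_{S_\mu}\lesssim\|u_0\|_{H_\mu}$. The map $\mathcal B\cap H_\mu\to S_\mu$ is holomorphic, and Lipschitz on bounded sets.*
2. *$u(0)=u_0$, and $u$ is real if $u_0$ is.*
3. *$u$ solves (1) on $(-T,T)$. If $u_0\in H_0^4$ is real, then $u$ is the regular solution on $[-T,T]$.*

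*Proof.* We solve

$$u=\varphi(t/T)e^{it\omega(D)}\Phi(u_0)+\mathcal P(u), \tag{11}$$

where

$$\mathcal P(u)=\varphi(t/T)\int_0^te^{i(t-t')\omega(D)}\mathcal R(u)\,dt'-\Psi(u).$$

For $\|u\|_S,\|v\|_S\le\rho$, Lemma 4 and Proposition 6 give

$$\begin{aligned}\|\mathcal P(u)-\mathcal P(v)\|_{S_\mu}\lesssim{}&\rho^{-1}(\|u\|_S+\|v\|_S)\|u-v\|_{S_\mu}\\&+\rho^{-1}(\|u\|_{S_\mu}+\|v\|_{S_\mu})\|u-v\|_S.\end{aligned}\tag{12}$$

The first term on the right of (11) has $S_\mu$ norm $\lesssim\|u_0\|_{H_\mu}$. For small $\delta$, the right side of (11) is thus a contraction on a ball of radius $C\delta\rho$ in $S$.

By (12), the Picard iterates starting from $0$ have $S_\mu$ norm $\lesssim\|u_0\|_{H_\mu}$. Their successive differences have $S_\mu$ norm $\lesssim(k+1)2^{-k}\|u_0\|_{H_\mu}$. The iterates are continuous polynomials in $u_0$, so the limit is holomorphic. The Lipschitz bound follows from (12) and the fixed-time estimate for $\Psi$, first for $\mu=1$ and then in general. The iterates are real for real data.

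On the relevant ball in $H_0^{-r}$ we have $\|d\Psi\|\le1/2$. So $\Phi$ is injective there and has a $C^1$ inverse. For $|t|\le T$, equation (11) reads

$$\Phi(u(t))=e^{it\omega(D)}\Phi(u_0)+\int_0^te^{i(t-t')\omega(D)}\mathcal R(u)\,dt'.$$

In particular $u(0)=u_0$.

Suppose $u_0\in H^4_0$. Then $u\in C_tH^4$. All symbols in Lemma 5 are $O(|n|)$, so $\mathcal R(u)\in C_tH^3$. Hence $\Phi(u)$, and therefore $u$, lies in $C^1([-T,T];H^{-r})$. Differentiating and using (6) gives

$$d\Phi(u)\big[\partial_tu-i\omega(D)u-\partial_x(u^2)\big]=0.$$

Since $d\Phi(u)$ is invertible on $H_0^{-r}$, $u$ solves (1).

For general data we pass to the limit in $S$. If $(\tau,n)=(\tau_1,n_1)+(\tau_2,n_2)$ with $n\ne0$, Lemmas 1 and 3 give $|n_1n_2|^r\lesssim W+U_1+U_2$. By Cauchy–Schwarz,

$$(|\hat u|*|\hat v|)(\tau,n)\lesssim W(\tau,n)\|u\|_S\|v\|_S.$$

As $W$ grows polynomially, $(u,v)\mapsto\partial_x(uv)$ is continuous from $S\times S$ to distributions. Since $\Pi_{\le M}u\to u$ in $S$, equation (1) holds in the stated sense. ∎

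## 5. Global bounds

From now on solutions are real. For $s\ge0$, conservation of the $L^2$ norm would suffice to iterate Proposition 7. To cover all $s\ge-r$, we use an almost conserved energy.

### 5.1 A symbol estimate

Let $g(\xi)=\xi\varphi(\xi)$. On the plane $x+y+z=0$ define

$$b(x,y,z)=\frac{g(x)+g(y)+g(z)}{\omega(x)+\omega(y)+\omega(z)}.$$

For $x_1+\dots+x_4=0$ define

$$M(x_1,\dots,x_4)=\sum_{i<j}x_{ij}\,b(x_i,x_j,-x_{ij}).$$

**Lemma 8.** *The function $b$ extends to a symmetric, even $C^1$ function on the plane, with*

$$|b|+|\nabla b|\lesssim(1+|x|+|y|+|z|)^{-\alpha}.$$

*If $H$ and $K$ are the largest and third largest of the $|x_j|$, then*

$$|M|\lesssim|\Omega_4|\,(1+H)^{-\alpha}(1+K)^{-\alpha}.$$

*Proof.* The function $b$ vanishes if all its arguments have modulus at most $1$, or all have modulus at least $2$. Near a nonzero point where $|z|$ is the smallest modulus, dividing by $z$ gives

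$$b=\frac{\varphi(z)-\int_0^1g'(x+tz)\,dt}{|z|^\alpha-\int_0^1\omega'(x+tz)\,dt}. \tag{13}$$

The numerator and its gradient are bounded. The denominator is $C^1$, has size $\sim|x|^\alpha$ by Lemma 1, and has gradient $O(|x|^{\alpha-1})$. This proves the first assertion.

Put $h(p,y)=b(p+y,p-y,-2p)$, which is even in each variable. For $p,y\ge0$ we claim

$$|h|\lesssim(1+p+y)^{-\alpha},\qquad|\partial_yh|\lesssim(1+p+y)^{-\alpha}(1+|p-y|)^{-1}, \tag{14}$$

$$|\partial_yh|\lesssim y\,(1+p)^{-\alpha-2}\quad\text{if }y\le p/2. \tag{15}$$

In (14), only the derivative bound for $|p-y|>4$ needs proof. In that region $h=0$ unless $p\le1$. If $p\le1$, use (13) with $z=-2p$. The numerator is then $\varphi(2p)$, independent of $y$, so $|\partial_yh|\lesssim y^{-\alpha-1}$.

For (15), note that in the region $|y|\le p/2$ the function $h$ vanishes unless $1/2\le p\le4$. On that compact set it is smooth and even in $y$, which gives the bound.

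In the coordinates (3), grouping complementary pairs gives $M=2(M_1+M_2+M_3)$, where

$$M_i=p_i\big[h(p_i,p_j+p_k)-h(p_i,p_j-p_k)\big],\qquad\{i,j,k\}=\{1,2,3\}.$$

So $M$ is symmetric in the $p_i$ and odd in each of them. We may assume $p_1\ge p_2\ge p_3\ge0$. Then $H\sim p_1$ and $K=p_1-p_2+p_3\le p_1$. Since $M=0$ for $H\le1/2$, we may also assume $p_1\gtrsim1$. By Lemma 1 it remains to show

$$|M|\lesssim p_2p_3\,p_1^{-1}(1+K)^{-\alpha}.$$

*Case 1: $p_2\le p_1/4$.* Apply the mean value theorem, using (15) for $M_1$ and (14) for $M_2$ and $M_3$. Each term is $O(p_2p_3p_1^{-\alpha-1})$, which suffices.

*Case 2: $p_2>p_1/4$.* We need the bound $p_3(1+K)^{-\alpha}$. For $M_3$ it follows from the first estimate in (14).

If $K\ge1$ and $p_3\ge K/4$, the same estimate gives

$$|M_1|+|M_2|\lesssim p_1^{1-\alpha}\le K^{1-\alpha}\lesssim p_3(1+K)^{-\alpha}.$$

Otherwise apply the mean value theorem to $M_1$ and $M_2$. On the relevant intervals, $p+y\ge p_1$ and $|p-y|\ge K-2p_3$. Thus $1+|p-y|\gtrsim1+K$, and (14) gives

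$$|M_1|+|M_2|\lesssim p_3\,p_1^{1-\alpha}(1+K)^{-1}\lesssim p_3(1+K)^{-\alpha}.\qquad∎$$

### 5.2 The modified energy

Let $N\ge1$; constants will not depend on $N$. Let $\lambda$ range over $N,2N,4N,\dots$. As in [KVZ], we build a norm by summing single-scale quantities:

$$\|v\|_{(N)}^2=\sum_\lambda\lambda^{-2r}\sum_n\varphi(n/\lambda)|v_n|^2\sim\sum_n(N+|n|)^{-2r}|v_n|^2.$$

This is equivalent to the $H_{\mu_N}$ norm for the admissible weight $\mu_N(\xi)=(\xi/(N+\xi))^r$. Moreover,

$$\|v\|_{(N)}\lesssim\|v\|_{H_0^{-r}}\lesssim N^r\|v\|_{(N)}. \tag{16}$$

Define the real quantity $E(v)=\|v\|_{(N)}^2+E_3(v)$, where

$$E_3(v)=\frac23\sum_\lambda\lambda^{-2r-\alpha}\sum_{n_1+n_2+n_3=0}b(\mathbf n/\lambda)\,v_{n_1}v_{n_2}v_{n_3}.$$

Write $[n]=\lambda+|n|$. Lemma 8 gives $\lambda^{-\alpha}|b(\mathbf n/\lambda)|\prod_j[n_j]^r\lesssim[n_3]^{r-1}$. Also

$$\sum_\lambda\lambda^{-2r}\big\|[n]^{r-1}\big\|_{\ell^2_n}\lesssim\sum_\lambda\lambda^{-r-1/2}\lesssim N^{-\alpha/2}. \tag{17}$$

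Young's inequality therefore yields

$$|E_3(v)|\lesssim N^{-\alpha/2}\|v\|_{(N)}^3. \tag{18}$$

For a regular solution,

$$\frac d{dt}\|u\|_{(N)}^2=-\frac{2i}3\sum_\lambda\lambda^{1-2r}\sum_{n_1+n_2+n_3=0}\Big(\sum_jg(n_j/\lambda)\Big)u_{n_1}u_{n_2}u_{n_3}.$$

This cancels the contribution of the linear flow to $\frac d{dt}E_3(u)$. Symmetrizing what remains gives

$$\frac d{dt}E(u)=-\frac i3\sum_\lambda\lambda^{1-2r-\alpha}\sum_{n_1+\dots+n_4=0}M(\mathbf n/\lambda)\,u_{n_1}u_{n_2}u_{n_3}u_{n_4}. \tag{19}$$

**Lemma 9.** *Let $u$ be given by Proposition 7, with real data $u_0\in H^4_0$. Let $\phi$ be the tent function of height $1$ on an interval of length $T$ contained in $[-T,T]$. Then*

$$\Big|\int\phi(t)\,\frac d{dt}E(u(t))\,dt\Big|\lesssim N^{-\alpha/2}\theta^2\|u_0\|_{(N)}^4.$$

*Proof.* We have $U(\tau+\tau',n)\le(1+|T\tau'|^{1/2})U(\tau,n)$ and $\int(1+|T\tau'|^{1/2})|\hat\phi(\tau')|\,d\tau'\lesssim1$. So multiplication by $\phi$ is bounded on $S_{\mu_N}$.

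Absorb $\phi$ into one factor of (19) and take Fourier transforms in time. Each factor is then bounded by $[n_j]^rf_j$ with $\|f_j\|_F\lesssim\|u_0\|_{(N)}$. The integration is over $\sum\tau_j=0$, $\sum n_j=0$, where $\sum\sigma_j=-\Omega_4$.

Consider the region $H=|n_1|\ge|n_2|\ge K=|n_3|\ge|n_4|$; the other orderings are identical. Lemma 1 gives $|\Omega_4|\lesssim H^\alpha K\le H^{\alpha+1}$. Some $|\sigma_j|$ is at least $|\Omega_4|/4$, so

$$\max_jU_j\gtrsim H^{-\kappa}|\Omega_4|^{1-r}.$$

It follows that

$$|\Omega_4|\lesssim H^\kappa(H^\alpha K)^r\max_jU_j=HK^r\max_jU_j.$$

By Lemma 8 and $\alpha-2r=1$,

$$\lambda^{1-\alpha}|M(\mathbf n/\lambda)|\prod_j[n_j]^r\lesssim\frac{|\Omega_4|}{[H][K]}\lesssim[K]^{r-1}\sum_jU_j.$$

For the term $U_j$, choose $i\in\{3,4\}$ with $i\ne j$. Then $[K]^{r-1}\le[n_i]^{r-1}$. Put $(Uf_j)^\vee$ in $L^2_{t,x}$, $([n]^{r-1}f_i)^\vee$ in $L^\infty_{t,x}$, and the other two factors in $L^4_{t,x}$. The result is

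$$\lesssim\theta^2\,\big\|[n]^{r-1}\big\|_{\ell^2}\,\|u_0\|^4_{(N)}.$$

Multiply by $\lambda^{-2r}$ and sum using (17). ∎

**Proposition 10.** *Mean-zero regular solutions are global. With $\eta=\frac\alpha2-\frac{\beta(\alpha+2)}4>0$, they satisfy*

$$\|u(t)\|_{H_0^{-r}}\le C(R_0)(1+|t|)^{r/\eta}\qquad\text{whenever }\|u_0\|_{H_0^{-r}}\le R_0.$$

*Proof.* The inequality $\eta>0$ is the condition $\beta<\beta_*$. By the symmetry $(t,x)\mapsto(-t,-x)$, it suffices to consider $t\ge0$.

By (16), there is $R=R(R_0)\ge1$ with $\|u_0\|_{(N)}\le R$ for all $N$. By Proposition 7, there is $C_1\ge1$ such that the norm $\|\cdot\|_{(N)}$ of a local solution grows by at most the factor $C_1$. Choose $\Lambda$ by

$$\rho=\Lambda^{2r}=C_2RN^r,$$

where $C_2$ is so large that $\|v\|_{(N)}\le2C_1R$ implies $v\in\mathcal B$. Thus $\Lambda=C(R)N^{1/2}$. By (18), for all large $N$ we have $|E_3(v)|\le R^2/2$ whenever $\|v\|_{(N)}\le2C_1^2R$.

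Let $I_j=[jT/2,(j+1)T/2]$, and let $\bar E_j$ be the average of $E(u)$ over $I_j$. Call $j$ *good* if the regular solution exists up to some $t_j\in I_j$ with $\|u(t_j)\|_{(N)}\le2C_1R$. Then $0$ is good, and $\bar E_0\le C_1^2R^2+R^2/2$.

If $j$ is good, apply Proposition 7 at time $t_j$. The solution then exists on $I_j\cup I_{j+1}$, and $\|u\|_{(N)}\le2C_1^2R$ there. The difference $\bar E_{j+1}-\bar E_j$ is the integral of $\frac d{dt}E(u)$ against the tent function on $I_j\cup I_{j+1}$. So Lemma 9 gives

$$|\bar E_{j+1}-\bar E_j|\le C_3N^{-\alpha/2}\theta^2R^4.$$

Suppose that $0,\dots,j$ are good and $(j+1)C_3N^{-\alpha/2}\theta^2R^2\le1$. Then the average of $\|u\|_{(N)}^2$ over $I_{j+1}$ is at most $(C_1^2+2)R^2\le(2C_1R)^2$. Hence $j+1$ is good.

By induction, the solution exists and satisfies $\|u\|_{(N)}\le2C_1^2R$ for a time at least a constant times

$$R^{-2}N^{\alpha/2}\,T\theta^{-2}=R^{-2}N^{\alpha/2}\Lambda^{-\beta(\alpha+2)/2}=c(R)N^\eta.$$

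Take $N=C'(R)(1+t)^{1/\eta}$ with $C'(R)$ large, and use (16). ∎

### 5.3 Proof of Theorem (a)

Fix $s\ge-r$, $T_*$ and $R_0$, and take $A\ge2^{\max(s,4)+r}$. By Proposition 10, regular solutions with $\|u_0\|_{H_0^{-r}}<R_0$ have $H_0^{-r}$ norm at most some $R'$ on $[-T_*,T_*]$. Choose $\Lambda$ with $\delta\rho>R'$.

Apply Proposition 7 successively at the times $0,\pm T,\pm2T,\dots$ in $[-T_*,T_*]$. At each step, density and continuity show that the bound $R'$ also holds for all real $u_0\in H_0^s$ with $\|u_0\|_{H_0^{-r}}<R_0$. So the next step is allowed.

After finitely many steps we obtain a map into $C([-T_*,T_*];H_0^s)$. It is real-analytic, Lipschitz on bounded sets, and agrees with the regular flow on smooth data. By density it is the unique continuous extension, so the maps obtained for different $R_0$ and $T_*$ agree.

Also by density, the extension agrees with the local solution started at any time. It therefore solves (1). The substitution at the start of Section 2 handles nonzero mean. ∎

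## 6. Proof of Theorem (b)

We apply phase decoherence, in the spirit of [CCT], to exact traveling waves. Let $\Pi$ be the projection onto mean-zero functions. A mean-zero wave $Y(x+Vt)$ solves (1) if

$$(V-|D|^\alpha)Y=\Pi(Y^2).$$

Write $Y=a(\cos x+v)$, where $v\in H^\alpha$ is real, even, and has only modes $|k|\ge2$. It suffices to solve

$$(V-|D|^\alpha)(\cos x+v)-a\,\Pi(\cos x+v)^2=0.$$

At $(a,V,v)=(0,1,0)$, the derivative in $(V,v)$ is

$$(\dot V,\dot v)\mapsto\dot V\cos x+(1-|D|^\alpha)\dot v.$$

This is an isomorphism onto the even mean-zero functions in $L^2$. The implicit function theorem gives an analytic branch $(V(a),Y_a)$ for small $a$, and $Y_a$ is smooth by bootstrapping. Comparing coefficients gives

$$v=\frac{a\cos2x}{2(1-2^\alpha)}+O(a^2),\qquad V(a)=1+\frac{a^2}{2(1-2^\alpha)}+O(a^3).$$

In particular $-V'(a)\sim a$ for small $a>0$.

By scaling, for each integer $n\ge1$ the function

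$$u_{n,a}(t,x)=n^\alpha Y_a\big(nx+n^{\alpha+1}V(a)t\big)$$

is a smooth mean-zero solution. Its $H^s$ norm is $\sim n^{\alpha+s}a$. Its $n$-th Fourier coefficient is $\frac12n^\alpha a\,e^{in^{\alpha+1}V(a)t}$.

Let $-\alpha<s<-r$, $t\ne0$ and $\varepsilon_0>0$. Put $a_n=\varepsilon_0n^{-\alpha-s}$. Then $a_n\to0$, while

$$n^{\alpha+1}a_n^2=\varepsilon_0^2\,n^{-2(r+s)}\to\infty.$$

So for large $n$ there is $a_n'\in(a_n,2a_n)$ with

$$n^{\alpha+1}|t|\,|V(a_n')-V(a_n)|=\pi,$$

and $(a_n'-a_n)/a_n\to0$.

The data $u_{n,a_n}(0)$ and $u_{n,a_n'}(0)$ have $H^s$ norms $O(\varepsilon_0)$. Their distance is $O(\varepsilon_0(a_n'-a_n)/a_n)$, which tends to $0$. At time $t$ their $n$-th Fourier coefficients have opposite phases, so their distance is $\gtrsim\varepsilon_0$. Since $\varepsilon_0$ is arbitrary, (b) follows. ∎
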